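\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Single-Beam Optimality for Opportunistic Energy Harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver that alternates between decoding information and harvesting energy can benefit from fluctuations in its received power. Ju and Zhang proposed to create such fluctuations by random beamforming and to harvest whenever the power exceeds a threshold. Their main theorem states that, at a given harvested power in Rayleigh fading, this scheme has a strictly larger rate pre-log than periodic switching, and that the pre-log strictly decreases with the number of beams. In this paper, we derive both statements from one pointwise inequality. By symmetry, a receiver served by fewer beams can copy the switching decisions of a receiver served by more beams and harvest exactly the same average power. Returning to its own threshold then gives it strictly more decoding time. The proof uses no special functions and no crossing property of distribution functions, and it holds for general fading. Finally, we apply the same inequality to compare Gaussian beams with orthonormal beams.
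\end{abstract}

\section{Introduction}
In simultaneous wireless information and power transfer (SWIPT), one radio signal both delivers a message and charges its receiver. A simple receiver design is time switching \cite{Zhang}, in which each instant is devoted either to information decoding (ID) or to energy harvesting (EH). Over a fading channel, such a receiver can collect its energy during the peaks and keep the remaining time for decoding \cite{Liu}.

Ju and Zhang \cite{Ju} used random beamforming \cite{Viswanath} to produce these peaks artificially in a multiple-input single-output (MISO) channel. They compared \emph{threshold switching} (TS) over $N$ Gaussian random beams with \emph{periodic switching} (PS) without random beams. Their main result \cite[Theorem 3.1]{Ju} is that, as the transmit power grows, TS has a strictly better rate-energy trade-off than PS, and that the trade-off strictly improves as $N$ decreases. A single beam is therefore asymptotically optimal.

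The proof in \cite[Appendices C and E--G]{Ju} expresses the cumulative distribution function (CDF) of the channel power as a sum of Bessel functions, and then uses two lemmas. The first handles PS by differentiating an energy gap. The second compares, in three cases, two distributions whose CDFs cross exactly once. That the Bessel sums have this crossing property is asserted with reference to their formula and to a plot, but the derivation is not given.

The theorem can also be viewed as a strict comparison of Lorenz curves, a subject with a long history. Averages of exchangeable random variables become less variable as terms are added \cite{Marshall}, \cite{Arnold}. For fading channels, the convex ordering of normalized gamma distributions is obtained in \cite{Tepe} by counting crossings of densities. Combined with closure under mixtures and the equivalence of the convex and Lorenz orders, such an ordering gives the non-strict form of the theorem. Closest to our argument is the proof by Cuff, Cover, Kumar, and Zhao \cite[Section III-A]{Cuff} that a fair gamble cannot raise the Lorenz curve. It evaluates one random variable on the event that is optimal for another, and it too concludes with a non-strict inequality.

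In this paper, we combine that device with the symmetry of sample means and with the pointwise inequality from the usual proof of the Neyman--Pearson lemma \cite{Neyman}. None of these three ideas is new. Our contribution is to observe that they prove the full, strict theorem of \cite{Ju} directly, with no CDF to compute and no stochastic order to introduce. Nothing from the cited works is assumed in the proofs. Specifically:
\begin{itemize}
\item We obtain both parts of the theorem by substituting two switching rules into one inequality. This replaces both lemmas of \cite{Ju}, the Bessel formula, and the crossing property.
\item We use only that the average channel gain is positive and has finite mean, so the Rayleigh assumption can be dropped.
\item We substitute a third rule to show that Gaussian beams asymptotically outperform orthonormal beams in Rayleigh fading.
\end{itemize}

Section \ref{sec:model} recalls the two schemes, and Section \ref{sec:analysis} states the theorem. Section \ref{sec:other} treats orthonormal beams, and Section \ref{sec:concl} gives closing remarks. The complete proof of the theorem consists of Appendices \ref{app:prelog} and \ref{app:main}.

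\emph{Notations:} We write $\one(\cdot)$ for the indicator of an event, $\E[\cdot]$ for expectation, and $\mathbf I_N$ for the identity matrix of size $N$. The zero-mean circularly symmetric complex Gaussian law with covariance $\boldsymbol\Sigma$ is $\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)$. The superscripts $T$ and $\dagger$ indicate transpose and conjugate transpose, and ``i.i.d.'' means independent and identically distributed.

\section{System Model}\label{sec:model}
The model is that of \cite{Ju}. A transmitter with $N_t>1$ antennas and power $P$ serves a single-antenna receiver with noise power $\sigma^2>0$. The channel is $\sqrt\theta\,\mathbf h$, where $\theta>0$ is fixed, and it is known only to the receiver. In i.i.d.\ Rayleigh fading, $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_{N_t})$, so the average gain $H=\|\mathbf h\|^2/N_t$ satisfies
\begin{equation}\label{eq:H}
\Pr(H>0)=1,\qquad \E[H]=1.
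\end{equation}
As in \cite{Ju}, the energy conversion efficiency is normalized to one, and rates are those of capacity-achieving codes.

\subsection{Reference Scheme: Periodic Switching}
With PS, the receiver decodes during a fixed fraction $\tau$ of every block and harvests during the rest. Its average rate and average harvested power are
\begin{equation}\label{eq:PS}
\bar R^{(\mathrm P)}(\tau)=\E\!\left[\tau\log_2\!\Big(1+\frac{\theta PH}{\sigma^2}\Big)\right],\qquad
\bar Q^{(\mathrm P)}(\tau)=\theta P\,\E[(1-\tau)H].
\end{equation}

\subsection{Random Beamforming Scheme: Threshold Switching}
Let $\boldsymbol\phi_1,\ldots,\boldsymbol\phi_{N_t}$ be i.i.d.\ $\mathcal{CN}(\mathbf 0,\mathbf I_{N_t}/N_t)$ beams, independent of $\mathbf h$ and drawn afresh in each sub-block. With TS, the power is divided equally among $N$ beams, where $1\le N\le N_t$. We take these to be the first $N$ beams of the list. This does not change the performance of any one scheme, and it puts the schemes for all $N$ on a common probability space.

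Given $\mathbf h$, the gains $\boldsymbol\phi_n^T\mathbf h$ are i.i.d.\ $\mathcal{CN}(0,H)$. Hence the variables $Z_n=|\boldsymbol\phi_n^T\mathbf h|^2/H$ are i.i.d.\ exponential with mean one, and are independent of $H$. The normalized received power in a sub-block is
\begin{equation}\label{eq:A}
A_N=\frac1N\sum_{n=1}^N|\boldsymbol\phi_n^T\mathbf h|^2=\frac1N\sum_{n=1}^N HZ_n,\qquad \E[A_N]=1.
\end{equation}
For a fixed threshold $a$, the receiver decodes if $A_N\le a$ and harvests otherwise. Averaging over the beams and the channel gives
\begin{align}
\bar R^{(\mathrm T)}(N,a)&=\E\!\left[\one(A_N\le a)\log_2\!\Big(1+\frac{\theta PA_N}{\sigma^2}\Big)\right],\label{eq:RT}\\
\bar Q^{(\mathrm T)}(N,a)&=\theta P\,\E[A_N\one(A_N>a)].\label{eq:QT}
\end{align}

\section{Performance Analysis in Fading MISO Channel}\label{sec:analysis}

\subsection{Rate Scaling Factor}
The \emph{rate scaling factor}, or pre-log, of either scheme is $\Delta=\lim_{P\to\infty}\bar R/\log_2P$. As noted in \cite{Ju}, it equals the fraction of time spent in ID mode.

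\begin{proposition}\label{prop:prelog}
The rate scaling factors of TS and PS are
\begin{equation}\label{eq:Delta}
\Delta^{(\mathrm T)}(N,a)=\Pr(A_N\le a),\qquad \Delta^{(\mathrm P)}(\tau)=\tau.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:prelog}.
\end{IEEEproof}

\subsection{Power Scaling Factor and Rate-Energy Trade-off}
The \emph{power scaling factor} is $\Pi=\bar Q/(\theta P)$. By (\ref{eq:H}), (\ref{eq:PS}), and (\ref{eq:QT}),
\begin{equation}\label{eq:Pi}
\Pi^{(\mathrm T)}(N,a)=\E[A_N\one(A_N>a)],\qquad \Pi^{(\mathrm P)}(\tau)=1-\tau.
\end{equation}
The theorem of Ju and Zhang compares the schemes at a common value of $\Pi$.

\begin{theorem}\label{thm:main}
Consider the i.i.d.\ Rayleigh fading MISO channel, and let $1\le N\le N_t$ and $0<a<\infty$.
\begin{enumerate}
\item If $0<\tau<1$ and $\Pi^{(\mathrm T)}(N,a)=\Pi^{(\mathrm P)}(\tau)$, then $\Delta^{(\mathrm T)}(N,a)>\Delta^{(\mathrm P)}(\tau)$.
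\item If $N<M\le N_t$, $0<b<\infty$, and $\Pi^{(\mathrm T)}(N,a)=\Pi^{(\mathrm T)}(M,b)$, then $\Delta^{(\mathrm T)}(N,a)>\Delta^{(\mathrm T)}(M,b)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

The proof of part 2 has an operational meaning. Suppose that only $N$ beams are transmitted, but the receiver switches as though all $M$ were. Its decisions treat the $M$ beams alike, so each beam delivers the same average energy per unit of power assigned to it. Moving all the power onto $N$ of them therefore changes neither the harvested power nor the decoding time. However, this receiver sometimes harvests in sub-blocks where only the unused beams are strong, and its own threshold rule avoids that waste.

\begin{remark}\label{rem:general}
Appendices \ref{app:prelog} and \ref{app:main} use no property of the law of $H$ other than (\ref{eq:H}). Since any finite mean can be absorbed into $\theta$, Theorem \ref{thm:main} holds whenever $\mathbf h\ne\mathbf 0$ almost surely and $\E[\|\mathbf h\|^2]<\infty$. This includes Rician, spatially correlated, and constant channels.
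\end{remark}

\section{Alternative Random Beam Designs}\label{sec:other}
This section gives a further use of the method and is not needed for Theorem \ref{thm:main}. Let the $N$ beams be the columns of a random matrix $\boldsymbol\Phi$ that is independent of $\mathbf h$ and satisfies $\boldsymbol\Phi^\dagger\boldsymbol\Phi=\mathbf I_N$. The binary random beams of \cite[Section IV]{Ju} are of this kind, and so is a single unitary random beam. We mark TS with such orthonormal beams by the superscript $(\mathrm O)$.

In i.i.d.\ Rayleigh fading, $\boldsymbol\Phi^T\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$ given $\boldsymbol\Phi$. The normalized received power $\|\boldsymbol\Phi^T\mathbf h\|^2/N$ thus has the law of
\begin{equation}\label{eq:G}
G_N=\frac1N\sum_{n=1}^NZ_n,
\end{equation}
which is (\ref{eq:A}) with $H\equiv1$. Accordingly, $\Delta^{(\mathrm O)}$ and $\Pi^{(\mathrm O)}$ are given by (\ref{eq:Delta}) and (\ref{eq:Pi}) with $G_N$ in place of $A_N$.

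\begin{proposition}\label{prop:orth}
In the i.i.d.\ Rayleigh fading MISO channel, both parts of Theorem \ref{thm:main} hold for orthonormal beams. Moreover, if $0<a,b<\infty$ and $\Pi^{(\mathrm T)}(N,a)=\Pi^{(\mathrm O)}(N,b)$, then $\Delta^{(\mathrm T)}(N,a)>\Delta^{(\mathrm O)}(N,b)$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:orth}.
\end{IEEEproof}

For every $N$, Gaussian beams therefore rank first, orthonormal beams second, and PS last. This agrees with the numerical comparison in \cite{Ju} for $N_t=2$ and $N=1$.

\section{Conclusion}\label{sec:concl}
We have given a short proof that threshold switching with a single Gaussian beam is asymptotically better than periodic switching and than threshold switching with any larger number of Gaussian beams. Each competing scheme can be imitated on the channel with fewer beams, at the same harvested power and decoding time, and the threshold rule strictly improves on the imitation. The argument also covers general fading laws and, in Rayleigh fading, orthonormal beams.

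\appendices

\section{Proof of Proposition \ref{prop:prelog}}\label{app:prelog}
Put $c=\theta/\sigma^2$, and let $X$ be either $A_N$ or $H$. Then $X>0$ almost surely and $\E[X]=1$. For $P\ge2$, we have $1+cPX\le P(1+cX)$, and so
\[
0\le\frac{\log_2(1+cPX)}{\log_2P}\le1+\frac{cX}{\ln2}.
\]
The ratio tends to $1$ almost surely as $P\to\infty$. Dominated convergence in (\ref{eq:PS}) and (\ref{eq:RT}) now gives (\ref{eq:Delta}). \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
Let $\rho=\one(A_N\le a)$, so that $\E[\rho]=\Delta^{(\mathrm T)}(N,a)$. Suppose that a random variable $\rho'$ with values in $[0,1]$ satisfies
\begin{align}
&\E[A_N(1-\rho')]=\Pi^{(\mathrm T)}(N,a),\label{eq:same}\\
&\Pr(A_N<a,\ \rho'<1)>0.\label{eq:differ}
\end{align}
By (\ref{eq:Pi}) and (\ref{eq:same}), $\E[A_N(\rho-\rho')]=0$. Hence
\begin{equation}\label{eq:key}
a\big(\Delta^{(\mathrm T)}(N,a)-\E[\rho']\big)=\E\big[(a-A_N)(\rho-\rho')\big]>0.
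\end{equation}
Indeed, the two factors on the right are both nonnegative when $A_N\le a$, both nonpositive when $A_N>a$, and both positive on the event in (\ref{eq:differ}). It remains to choose $\rho'$.

\emph{1) Periodic switching:} Take the constant $\rho'=\tau$. Then $\E[A_N(1-\rho')]=1-\tau=\Pi^{(\mathrm P)}(\tau)$, which gives (\ref{eq:same}). The event
\[
\mathcal B=\{HZ_n<a\ \text{ for all } n\le N\}
\]
implies $A_N<a$ and has probability $\E[(1-e^{-a/H})^N]>0$, which gives (\ref{eq:differ}). By (\ref{eq:key}), $\Delta^{(\mathrm T)}(N,a)>\tau=\Delta^{(\mathrm P)}(\tau)$.

\emph{2) More beams:} Take $\rho'=\one(A_M\le b)$. Permuting $Z_1,\ldots,Z_M$ changes neither $\rho'$ nor the joint law of $(H,Z_1,\ldots,Z_M)$. Thus $\E[HZ_n(1-\rho')]$ has the same value for every $n\le M$. Averaging this value over $n\le N$, and also over $n\le M$, we obtain
\[
\E[A_N(1-\rho')]=\E[A_M(1-\rho')]=\Pi^{(\mathrm T)}(M,b),
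\]
which gives (\ref{eq:same}). The event $\mathcal B\cap\{HZ_M>Mb\}$ implies $A_N<a$ and $\rho'=0$. Since $M>N$, its probability is $\E[(1-e^{-a/H})^Ne^{-Mb/H}]>0$, which gives (\ref{eq:differ}). By (\ref{eq:key}), $\Delta^{(\mathrm T)}(N,a)>\Pr(A_M\le b)=\Delta^{(\mathrm T)}(M,b)$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:orth}}\label{app:orth}
By (\ref{eq:G}), the first claim is the case $H\equiv1$ of Appendices \ref{app:prelog} and \ref{app:main}.

For the second claim, write $A_N=HG_N$ and take $\rho'=\one(G_N\le b)$. Since $H$ has mean one and is independent of $G_N$,
\[
\E[A_N(1-\rho')]=\E[G_N\one(G_N>b)]=\Pi^{(\mathrm O)}(N,b),
\]
which gives (\ref{eq:same}). We have $\Pr(G_N>b)>0$, and in Rayleigh fading $\Pr(H<x)>0$ for every $x>0$. By independence, the event $\{G_N>b,\ H<a/G_N\}$ has positive probability, which gives (\ref{eq:differ}). By (\ref{eq:key}), $\Delta^{(\mathrm T)}(N,a)>\Pr(G_N\le b)=\Delta^{(\mathrm O)}(N,b)$. \hfill$\blacksquare$

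\end{document}
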